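\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Discrete curvature and the constant in Buser's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the spectral gap $\lambda$ and the Cheeger constant $h$ of a graph of nonnegative Bakry--\'Emery curvature satisfy $\lambda\le(\pi^2/4+O(h^{1/4}))h^2$, uniformly in the size and the degrees of the graph. The constant $\pi^2/4$ is optimal. For Cayley graphs of abelian groups the error term can be removed. In general it cannot: the inequality $\lambda\le\pi^2h^2/4$, which is true for manifolds, fails for a nonnegatively curved graph on twelve vertices. We also prove that $\lambda\le6h^2$ for all nonnegatively curved graphs.
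\end{abstract}

\section{Introduction}

Cheeger's inequality bounds the spectral gap $\lambda$ of a manifold from below by a multiple of $h^2$, where $h$ is the isoperimetric constant. Buser \cite{Buser} showed that it can be reversed when the Ricci curvature is nonnegative, and Ledoux \cite{Ledoux} found a semigroup proof with a dimension-free constant. De Ponti and Mondino \cite{DM} lowered this constant to $3.126\ldots$, and Lai and Sun \cite{LS} recently obtained the sharp inequality $\lambda\le\pi^2h^2/4$ for closed manifolds.

On a graph, the condition $\Gamma_2\ge0$ of Bakry and \'Emery \cite{BE} serves as a definition of nonnegative curvature, and we write it as $\Ric\ge0$. Adapting Ledoux's argument, Klartag, Kozma, Ralli and Tetali \cite{KKRT} proved that it implies $\lambda\le16h^2$. Liu and Peyerimhoff \cite[Theorem 3.1]{LP} replaced $16$ by $(2e/(e-1))^2=10.01\ldots$, the smallest constant we know of in the literature. Analogues for other notions of curvature appear in \cite{EF,M1}. The sharp Riemannian argument rests on the Heintze--Karcher comparison for the distance to an isoperimetric hypersurface, and does not apply to graphs. Our main result is that its conclusion nevertheless holds to leading order.

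\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every finite connected graph with $\Ric\ge0$ satisfies
\[
\lambda\le\min\Big\{6,\ \frac{\pi^2}{4}+Ch^{1/4}\Big\}\,h^2 .
\]
\end{theorem}

Every graph has $\lambda\le2h$, so Buser's inequality is a statement about small $h$. In this regime, long cycles show that $\pi^2/4$ cannot be lowered. No bound on the degrees is assumed.

It is natural to expect that the error term is superfluous. We show that it is not: there is a graph with $\Ric\ge0$ and $\lambda>2.48h^2$, whereas $\pi^2/4=2.467\ldots$ (Theorem~\ref{thm:twelve}). The best constant valid for all $h$ therefore lies between $2.48$ and $6$. We do not determine it, and we do not claim that the exponent $1/4$ is optimal.

For Cayley graphs of finite abelian groups, the motivating class in \cite{KKRT}, we do obtain the sharp inequality $\lambda<\pi^2h^2/4$ (Theorem~\ref{thm:abelian}). For comparison, the sharp pseudo-Poincar\'e inequality of Han and Wang \cite{HW} for these graphs gives a constant of about $6.25$ when inserted into Ledoux's argument.

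The proof of Theorem~\ref{thm:main} replaces the signed distance to a cut by a solution $u$ of a nonlinear equation, with $\Gamma(u)\le1$. This is inspired by M\"unch's Laplacian separation principle for Ollivier curvature \cite{M3}, and the maximum principle behind it is the one he used for the modified heat equation $\partial_tu=\Delta u+\Gamma(u)$ in \cite{M2}. As in \cite{LS}, the test function is built from a volume coordinate, in which the mean curvature terms from the two sides cancel. A further difficulty is peculiar to graphs. The bound $\Gamma(u)\le1$ allows $u$ to change by $\sqrt2$ along an edge, which would cost a factor of $2$. We recover this factor by adding to $u$ a multiple of the third moment of its increments, and controlling the correction by a second use of curvature.

The rest of this section fixes notation. Section~\ref{sec:examples} treats cycles, abelian Cayley graphs and the counterexample. In Section~\ref{sec:gap} we construct $u$ and use it to bound the spectral gap. Section~\ref{sec:buser} compares this bound with the size of the cut and proves Theorem~\ref{thm:main}.

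\subsection{Preliminaries}

Throughout, $G=(V,E)$ is a finite connected simple graph with $n\ge2$ vertices. For $f,g:V\to\R$ put
\[
\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),
\]
$\Gamma(f)=\Gamma(f,f)$ and $\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f)$. We write $\Ric\ge0$ if $\Gamma_2(f)\ge0$ pointwise for all $f$. Let $\lambda$ be the least nonzero eigenvalue of $-\Delta$, and let
\[
h=\min_{0<|A|\le n/2}\frac{|\partial A|}{|A|},
\]
where $\partial A$ is the set of edges between $A$ and $A^c$.

Norms and inner products refer to counting measure, while $\E$ and $\Var$ refer to the uniform probability measure. We write $\E[f;B]=\E[f\one_B]$. Thus $\lambda\Var f\le\E\Gamma(f)$, and $f=\one_A$ gives $\lambda\le2h$. The letter $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line.

We shall use $\Gamma(f,g)^2\le\Gamma(f)\Gamma(g)$ and the identities
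\begin{gather}
\sum_x\Gamma(f,g)(x)=-\langle f,\Delta g\rangle,\qquad \sum_x\Gamma_2(f)(x)=\|\Delta f\|_2^2,\label{eq:parts}\\
\langle f,\Gamma(u,g)\rangle=-\langle g,\Gamma(u,f)+f\Delta u\rangle.\label{eq:adjoint}
\end{gather}
The last one holds because $\langle f,\Gamma(u,g)\rangle+\langle g,\Gamma(u,f)\rangle=\sum_x\Gamma(u,fg)(x)$, edge by edge. When $f(x)=0$, we have the local formula \cite[\S1.1]{KKRT}
\begin{align}
2\Gamma_2(f)(x)={}&\frac12\sum_{\substack{z\sim v\sim x\\ \operatorname{dist}(x,z)=2}}(f(z)-2f(v))^2+\Big(\sum_{v\sim x}f(v)\Big)^2+\sum_{v\sim x}\frac{4-\deg x-\deg v}{2}f(v)^2\notag\\
&+\sum_{\{v,v'\}}\Big[2(f(v)-f(v'))^2+\frac{f(v)^2+f(v')^2}{2}\Big],\label{eq:local}
\end{align}
where the last sum is over the edges joining two neighbours of $x$.

Three further known facts are needed. Cayley graphs of abelian groups have $\Ric\ge0$ (\cite{LY}, \cite[Theorem 2.3]{KKRT}). The condition $\Ric\ge0$ is preserved by Cartesian products \cite[\S2.2]{LP}. Finally, if $\Ric\ge0$, then $P_t=e^{t\Delta}$ satisfies
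\begin{equation}\label{eq:reverse}
2t\,\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2\qquad(t\ge0);
\end{equation}
see \cite[proof of Lemma 4.1]{KKRT}.

\section{Examples}\label{sec:examples}

Here we examine how sharp Theorem~\ref{thm:main} is. Nothing in this section is used in its proof.

\subsection{Cycles}

The cycle of length $2k$ has $\Ric\ge0$, $\lambda=4\sin^2(\pi/2k)$ and $h=2/k$. Hence $h\to0$ and $\lambda/h^2\to\pi^2/4$ as $k\to\infty$.

\subsection{Finite abelian Cayley graphs}

An abelian Cayley graph can be refined so that $h$ tends to zero, and this removes the error term.

\begin{theorem}\label{thm:abelian}
Every connected Cayley graph of a nontrivial finite abelian group satisfies $\lambda<\frac{\pi^2}{4}h^2$. The constant is optimal.
\end{theorem}

\begin{proof}
Optimality follows from the cycles. Since $\lambda\le2h$, we may assume $h<1$. Let $X$ be the group, and list the generators as $\pm s_1,\dots,\pm s_d$, with one index for each pair $\{s,-s\}$. Write $X=\Z^d/\Lambda$, with $e_i$ mapping to $s_i$. Put $\ell_i=2$ if $s_i$ has order two, and $\ell_i=1$ otherwise.

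For $N\ge3$ let $L_N=\operatorname{diag}(N\ell_i)$, and let $G_N$ be the Cayley graph of $\Z^d/L_N\Lambda$ with the $2d$ distinct generators $\pm e_i$. The map $x\mapsto(\lfloor x_i/(N\ell_i)\rfloor)_i$ induces a map from the vertices of $G_N$ onto $X$, with fibres of size $P=\prod_iN\ell_i$. An edge of $G$ in direction $s_i$ lies under $\ell_i\cdot P/(N\ell_i)=P/N$ edges of $G_N$. Pulling back an optimal set gives $h(G_N)\le h/N$. By Theorem~\ref{thm:main},
\[
\limsup_{N\to\infty} N^2\lambda(G_N)\le\pi^2h^2/4 .
\]

Let $\Theta$ be the lattice $\{\theta\in\R^d:\theta\cdot\Lambda\subset2\pi\Z\}$. Diagonalizing by characters, we have $\lambda(G_N)=\sum_i4\sin^2(\theta_i/(2N\ell_i))$ for some nonzero $\theta=\theta^{(N)}\in\Theta$ with $|\theta_i|\le\pi N\ell_i$. These vectors are bounded, so one of them occurs infinitely often. It satisfies $\sum_i\theta_i^2/\ell_i^2\le\pi^2h^2/4$, and in particular $|\theta_i|<\pi$. If $\ell_i=2$, then $\theta_i\in\pi\Z$, so $\theta_i=0$. Thus $s_j\mapsto e^{\mathrm i\theta_j}$ is a nontrivial character of $X$, with eigenvalue
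\[
\sum_i4\sin^2(\theta_i/2)<\sum_i\theta_i^2\le\pi^2h^2/4.\qedhere
\]
\end{proof}

The graphs $G_N$ approximate a flat torus, so the vector $\theta$ could also be obtained from the theorem of Lai and Sun \cite{LS}.

\subsection{A graph on twelve vertices}

Let $H$ be the complete graph on $p_1,p_2,q_1,q_2,w_1,w_2$ with the edges $p_1w_1$ and $p_2w_2$ removed. Let $G$ consist of $H$, a copy $H'$ of $H$, and the matching formed by the four edges $p_iq_i'$ and $q_ip_i'$, $i=1,2$.

\begin{theorem}\label{thm:twelve}
This graph has $\Ric\ge0$, $h\le2/3$ and $\lambda>1.104$. In particular $\lambda>2.48h^2>\frac{\pi^2}{4}h^2$.
\end{theorem}

\begin{proof}
The cut between $H$ and $H'$ gives $h\le4/6$. The Laplacian spectrum of $H$ is $0,4,4,6,6,6$, and adding edges does not decrease eigenvalues. So $G$ has at most one nonzero eigenvalue below $4$. Consider the functions that do not depend on the index $i$ and satisfy $f(v')=-f(v)$. On them $-\Delta$ acts, in the coordinates $(p,q,w)$, by
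\[
\begin{pmatrix}4&-1&-1\\-1&5&-2\\-1&-2&3\end{pmatrix}.
\]
The characteristic polynomial $t^3-12t^2+41t-32$ changes sign between $1.104$ and $1.105$, so $\lambda$ lies in this interval.

By symmetry, it suffices to check the curvature at $x\in\{p_1,q_1,w_1\}$. Let $f(x)=0$, and let $Q$ be the value of $2\Gamma_2(f)(x)$ computed in $H$. Let $\sigma$ and $\tau$ be the sums of $f$ and of $f^2$ over the neighbours of $x$ in $H$. For $x\in\{p_1,w_1\}$ there is one vertex of $H$ at distance two. Minimizing \eqref{eq:local} over the value of $f$ there gives
\begin{equation}\label{eq:Qp}
Q\ge9\tau-\tfrac32\sigma^2-2(f(p_2)-f(w_2))^2\ge3\tau,
\end{equation}
since $\frac14\sigma^2+\frac12(f(p_2)-f(w_2))^2\le\tau$ by Bessel's inequality. For $x=q_1$, formula \eqref{eq:local} gives
\begin{equation}\label{eq:Qq}
Q=9\tau-\sigma^2-2(f(p_1)-f(w_1))^2-2(f(p_2)-f(w_2))^2 .
\end{equation}

We now pass from $H$ to $G$. At $x=w_1$, three neighbours gain one in degree, and the new second neighbours contribute nonnegative terms. Hence $2\Gamma_2(f)(x)\ge Q-\tau/2\ge0$.

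Let $x\in\{p_1,q_1\}$, let $y$ be its partner in the matching, and put $s=f(y)$. Write $a_1,a_2,a_3$ for the values of $f$ at the other matched vertices of $H$, and $b_j$ for its values at those $w_j$ adjacent to $x$. The partner of the vertex carrying $a_i$ is adjacent to $y$, so it contributes at least $(s-a_i)^2$ to \eqref{eq:local}. There are no new triangles, and $\deg x+\deg y=11$. Therefore
\begin{align*}
2\Gamma_2(f)(x)&\ge Q+\sum_i(s-a_i)^2+(2s\sigma+s^2)-\frac72s^2-\sum_ia_i^2-\frac12\sum_jb_j^2\\
&=Q+\frac{s^2}{2}+2s\sum_jb_j-\frac12\sum_jb_j^2
\ \ge\ Q-2\Big(\sum_jb_j\Big)^2-\frac12\sum_jb_j^2 .
\end{align*}
For $x=p_1$ there is only one $b_j$, and the right side is nonnegative by \eqref{eq:Qp}. For $x=q_1$ write $f(p_{1,2})=a\pm a'$, $f(w_{1,2})=b\pm b'$ and $f(q_2)=r$. By \eqref{eq:Qq} the right side equals
\[
9a^2+(a-2r)^2+(b-2r)^2+10a'^2+9b'^2+4(a'+b')^2\ge0.\qedhere
\]
\end{proof}

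\section{Spectral gap and a substitute for the distance}\label{sec:gap}

In this section $G$ has $\Ric\ge0$. Fix a set $A$ with $0<|A|\le n/2$ and a number $0<\beta\le1/\sqrt2$, and put $\chi=\one_A-\one_{A^c}$. In the next lemma, $u$ plays the role of the signed distance to $\partial A$, and $c$ that of the mean curvature.

\begin{lemma}\label{lem:u}
There are $u:V\to\R$ with $\E u=0$ and $c\in[-\beta,\beta]$ such that
\begin{equation}\label{eq:u}
\delta:=1-\Gamma(u)\ge0,\qquad \Delta u=c-\beta\chi\delta .
\end{equation}
Moreover, with $D=\E\delta$,
\begin{equation}\label{eq:D}
\beta D|A|\le-\sum_{x\in A}\Delta u(x)\le\sqrt2\,|\partial A|,\qquad \|\Delta u\|_2^2\le\beta^2Dn .
\end{equation}
\end{lemma}

\begin{proof}
The set $K=\{u:\E u=0,\ \Gamma(u)\le1\}$ is compact and convex. For $u\in K$ put $\delta=1-\Gamma(u)$ and
\[
Y(u)=\Delta u+\beta\chi\delta-\beta\E[\chi\delta].
\]
By Brouwer's theorem, the map sending $u$ to the point of $K$ nearest to $u+Y(u)$ has a fixed point $u$. Then $Y=Y(u)$ satisfies $\langle Y,u'-u\rangle\le0$ for all $u'\in K$.

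Suppose $\delta(x)=0$. The curvature condition gives $2\Gamma(u,\Delta u)(x)\le\Delta\Gamma(u)(x)=-\sum_{y\sim x}\delta(y)$. Since $|u(y)-u(x)|\le\sqrt2$ on edges,
\[
2\Gamma(u,Y)(x)\le\sum_{y\sim x}\big[-1+\beta\chi(y)(u(y)-u(x))\big]\delta(y)\le0 .
\]
So for $\varepsilon>0$ we have $\Gamma(u,Y-\varepsilon u)<0$ wherever $\Gamma(u)=1$. As $\E Y=0$, it follows that $u+s(Y-\varepsilon u)\in K$ for small $s>0$, whence $\langle Y,Y-\varepsilon u\rangle\le0$. Letting $\varepsilon\to0$ gives $Y=0$. This is \eqref{eq:u} with $c=\beta\E[\chi\delta]$.

With $v=|A|/n\le1/2$ we get
\[
-\sum_A\Delta u=\beta(1-v)\sum_A\delta+\beta v\sum_{A^c}\delta\ge\beta D|A| .
\]
The left side is the sum of the increments of $u$ across $\partial A$, so it is at most $\sqrt2|\partial A|$. Finally, $\E(\Delta u)^2=\Var(\beta\chi\delta)\le\beta^2D$.
\end{proof}

\begin{lemma}\label{lem:gap}
In the setting of Lemma~\ref{lem:u}, suppose $D<1$. Put $\gamma=1-D$ and $m=\frac12\beta D(1+D/8)$. Then $D>0$ and
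\begin{equation}\label{eq:gap1}
\frac1\lambda\ge\frac{\gamma^2}{12m^2}+\frac{\gamma}{\beta^2D}.
\end{equation}
If $D$ is smaller than a suitable absolute constant, then also
\begin{equation}\label{eq:gap2}
\lambda\le\frac{\pi^2}{4}(\beta D)^2(1+CD).
\end{equation}
\end{lemma}

\begin{proof}
We first bound the flux of $u$ through its level sets, and then use two test functions.

\medskip\noindent{\bf Step 1.}
Define
\[
J(t)=\frac1n\sum_{\substack{x\sim y\\ u(x)\le t<u(y)}}(u(y)-u(x))=\E[\Delta u;u\le t],
\]
and put $W(t)=\int_{-\infty}^tJ$ and $F(t)=\E[\Gamma(u);u\le t]$. We have $\int J=\E\Gamma(u)=\gamma$, and $J>0$ on $[\min u,\max u)$ because $G$ is connected. So $W$ is an increasing piecewise linear bijection from $[\min u,\max u]$ to $[0,\gamma]$. Let $T$ be its inverse and $j=J\circ T$, so that $T'=1/j$ almost everywhere. We claim that
\begin{equation}\label{eq:sym}
j(w)+j(\gamma-w)\le2m\le D\qquad(0\le w\le\gamma).
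\end{equation}
The second inequality holds because $9\beta/8<1$.

An edge with $u(x)\le t<u(y)$ and $a=u(y)-u(x)$ contributes $a^2/2$ to $nF(t)$, and $a(t-u(x))\in[0,a^2]$ to $nW(t)$. Every other edge contributes equally to both. Since $a\le\sqrt2$,
\begin{equation}\label{eq:FW}
|F-W|\le J/\sqrt2 .
\end{equation}
Now write $\Delta u=c\,\Gamma(u)+(c-\beta\chi)\delta$. The last term is nonpositive on $A$ and nonnegative on $A^c$, and $\E[\delta;A^c]=(D-c/\beta)/2$. Hence
\[
J\le cF+\tfrac12(\beta+c)(D-c/\beta)=c(F-\gamma/2)+\tfrac12(\beta D-c^2/\beta).
\]
Use \eqref{eq:FW} to replace $F$ by $W$, and add the resulting inequalities at $T(w)$ and $T(\gamma-w)$. This gives
\[
(1-|c|/\sqrt2)\,\big(j(w)+j(\gamma-w)\big)\le\beta D-c^2/\beta .
\]
The right side is at most $2m(1-|c|/\sqrt2)$, because $\sqrt2\,m|c|\le D|c|/\sqrt2\le c^2/\beta+\beta D^2/8$. This proves \eqref{eq:sym}. By convexity,
\begin{equation}\label{eq:convex}
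j(w)^{-k}+j(\gamma-w)^{-k}\ge2m^{-k}\qquad(k=1,2,\quad 0<w<\gamma).
\end{equation}

\medskip\noindent{\bf Step 2.}
We test the spectral gap on $u$ itself. By \eqref{eq:convex}, $T(\gamma/2+s)-T(\gamma/2-s)\ge2s/m$. On each edge the trapezoid rule overestimates the integral of $t^2$, so
\[
\E[u^2\Gamma(u)]\ge\int t^2J(t)\,dt=\int_0^\gamma T(w)^2\,dw\ge\frac12\int_0^{\gamma/2}\Big(\frac{2s}m\Big)^2ds=\frac{\gamma^3}{12m^2}.
\]
Also $\gamma=-\E[u\Delta u]=\beta\E[u\chi\delta]\le\beta\,(D\,\E[u^2\delta])^{1/2}$. Thus $D>0$ and $\E[u^2\delta]\ge\gamma^2/(\beta^2D)$. Adding the two bounds and using $\lambda\E u^2\le\gamma$ gives \eqref{eq:gap1}.

\medskip\noindent{\bf Step 3.}
Put
\[
\xi=\cos(\pi W(u)/\gamma),\qquad \Xi(t)=\E[\xi-\E\xi;u\le t],\qquad I=\int_{\min u}^{\max u}\frac{\Xi(t)^2}{J(t)}\,dt ,
\]
and let $\varphi$ be a primitive of $-\Xi/J$ on $[\min u,\max u]$. The covariance of $\varphi(u)$ and $\xi$ is $-\int\varphi'\Xi=I$. The Cauchy--Schwarz inequality on each edge gives $\E\Gamma(\varphi(u))\le\int\varphi'^2J=I$. So $I^2\le(I/\lambda)\Var\xi$, that is,
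\begin{equation}\label{eq:dual}
\lambda I\le\Var\xi .
\end{equation}

By \eqref{eq:sym} and \eqref{eq:FW}, $|\E[1;u\le t]-W(t)|\le D+J(t)/\sqrt2\le2D$. In other words, the distribution function of $W(u)$ is within $2D$ of $w$ on $[0,\gamma]$. Integration by parts now gives
\[
\E\xi=O(D),\qquad \E\xi^2=\tfrac12+O(D),\qquad \Xi(T(w))=\frac\gamma\pi\sin\frac{\pi w}{\gamma}+O(D).
\]
Thus $|\Xi(T(w))|\ge\psi(w):=\big(\frac\gamma\pi\sin\frac{\pi w}\gamma-CD\big)_+$. Since $\psi(w)=\psi(\gamma-w)$, inequality \eqref{eq:convex} yields
\[
I\ge\int_0^\gamma\frac{\psi^2}{j^2}\,dw\ge\frac1{m^2}\int_0^\gamma\psi^2\,dw\ge\frac{1-CD}{2\pi^2m^2}.
\]
For small $D$, this and \eqref{eq:dual} give $\lambda\le\pi^2m^2(1+CD)$, and \eqref{eq:gap2} follows.
\end{proof}

\section{Buser-type inequalities}\label{sec:buser}

It remains to compare $\beta D$ with $h$. For an optimal set $A$, \eqref{eq:D} gives $\beta D\le\sqrt2\,h$, and most of this section is devoted to removing the factor $\sqrt2$.

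\subsection{Gradient estimates}

We begin with a slight sharpening of the semigroup estimate of \cite{Ledoux,KKRT}.

\begin{lemma}\label{lem:heat}
Suppose $\Ric\ge0$ and $t\ge0$. If $|f|\le1$ and $x\sim y$, then $|P_tf(x)-P_tf(y)|\le(t+\frac14)^{-1/2}$. Consequently, for every $A\subset V$,
\[
\langle\one_A,\one_A-P_t\one_A\rangle\le\tfrac12\big(\sqrt{4t+1}-1\big)|\partial A|\le\sqrt t\,|\partial A| .
\]
\end{lemma}

\begin{proof}
Let $a=|P_tf(x)-P_tf(y)|$. At one of the two vertices $|P_tf|\ge a/2$, and there \eqref{eq:reverse} gives $ta^2\le1-a^2/4$. For the second claim put $\chi=\one_A-\one_{A^c}$. Then
\[
\langle\one_A,\one_A-P_t\one_A\rangle=-\frac12\int_0^t\langle\one_A,\Delta P_s\chi\rangle\,ds\le\frac{|\partial A|}2\int_0^t\frac{ds}{\sqrt{s+1/4}}.\qedhere
\]
\end{proof}

Given $u$ with $\Gamma(u)\le1$, define the moments
\[
\mu_k(x)=\sum_{y\sim x}(u(y)-u(x))^k .
\]
Thus $\mu_1=\Delta u$, $\mu_2=2\Gamma(u)$, and $|\mu_k|\le2^{k/2}$ for $k\ge2$. The next lemma needs no curvature assumption.

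\begin{lemma}\label{lem:lip}
If $\Gamma(u)\le1$, then $u+\mu_3/12$ changes by at most $1$ along each edge.
\end{lemma}

\begin{proof}
Let $x\sim y$ and $a=u(y)-u(x)\in[-\sqrt2,\sqrt2]$. At each of $x$ and $y$, the squares of the other increments sum to at most $2-a^2$. So both $\mu_3(x)$ and $-\mu_3(y)$ are at least $a^3-(2-a^2)^{3/2}$. The increment of $u+\mu_3/12$ from $x$ to $y$ is therefore at most $a-\frac16\big(a^3-(2-a^2)^{3/2}\big)$. This is at most $1$, because on $[-\sqrt2,\sqrt2]$ we have $a^3-6a+6>0$ and
\[
(a^3-6a+6)^2-(2-a^2)^3=2(a-1)^2\Big[\big(a^2+a-\tfrac72\big)^2+\tfrac74-a\Big]\ge0 .
\]
Exchanging $x$ and $y$ completes the proof.
\end{proof}

We now show that, when $u$ is nearly harmonic, the correction $\mu_3/12$ carries little flux across a cut.

\begin{lemma}\label{lem:flux}
Suppose $\Ric\ge0$, $\Gamma(u)\le1$ and $|\Delta u|\le2$. Then for all $A\subset V$ and $t\ge1$,
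\[
-\sum_{x\in A}\Delta u(x)\le\big(1+Ct^{-1/2}\big)|\partial A|+Ct^{1/4}|\partial A|^{1/2}\|\Delta u\|_2 .
\]
\end{lemma}

\begin{proof}
Put $B=|\partial A|$ and $g=\one_A-P_t\one_A$. By Lemma~\ref{lem:lip},
\[
-\sum_A\Delta u\le B+\tfrac1{12}\langle\one_A,\Delta\mu_3\rangle
=B+\tfrac1{12}\langle\one_A,\Delta P_t\mu_3\rangle+\tfrac1{12}\langle g,\Delta\mu_3\rangle .
\]
The middle term is at most $CBt^{-1/2}$ by Lemma~\ref{lem:heat}. It remains to prove
\begin{equation}\label{eq:goal}
|\langle g,\Delta\mu_3\rangle|\le Ct^{1/4}B^{1/2}\|\Delta u\|_2 .
\end{equation}
We shall use the following properties of $g$:
\begin{equation}\label{eq:g}
|g|\le1,\qquad \|\Delta g\|_1\le4B,\qquad \sum_x\Gamma(g)(x)\le B,\qquad \|g\|_2^2\le\langle\one_A,g\rangle\le B\sqrt t .
\end{equation}
The first two hold because $P_t$ is a symmetric Markov operator and $\|\Delta\one_A\|_1=2B$. The others follow from the spectral theorem and Lemma~\ref{lem:heat}.

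\medskip\noindent{\bf Step 1.}
Fix $x$, write $a_y=u(y)-u(x)$, and let $f=u+\varepsilon(u-u(x))^2$ with $\varepsilon\in\R$. For every vertex $y$,
\begin{align*}
2\Gamma(f)(y)&=(1+2\varepsilon a_y)^2\mu_2(y)+2\varepsilon(1+2\varepsilon a_y)\mu_3(y)+\varepsilon^2\mu_4(y),\\
\Delta f(y)&=(1+2\varepsilon a_y)\mu_1(y)+\varepsilon\mu_2(y).
\end{align*}
Substituting into the definition of $\Gamma_2$, we get $4\Gamma_2(f)(x)=R_0(x)+2\varepsilon R_1(x)+\varepsilon^2R_2(x)$, where $R_0=4\Gamma_2(u)$ and
\begin{align*}
R_1(x)&=\Delta\mu_3(x)+2\Gamma(u,\mu_2)(x)-3\sum_{y\sim x}a_y^2\big(\mu_1(y)-\mu_1(x)\big),\\
R_2(x)&=\Delta\mu_4(x)+\sum_{y\sim x}\Big[4a_y\mu_3(y)+2a_y^2\big(\mu_2(y)+\mu_2(x)\big)-4a_y^3\mu_1(y)\Big].
\end{align*}
Since $\Ric\ge0$, we have $R_0,R_2\ge0$ and $R_1^2\le R_0R_2$. By Cauchy--Schwarz and \eqref{eq:parts},
\begin{equation}\label{eq:R1}
|\langle g,R_1\rangle|\le2\|\Delta u\|_2\,\langle g^2,R_2\rangle^{1/2}.
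\end{equation}

\medskip\noindent{\bf Step 2.}
We show that $\langle g^2,R_2\rangle\le CB\sqrt t$. Note that $\sum_{y\sim x}a_y\mu_3(y)=2\Gamma(u,\mu_3)(x)+\mu_1(x)\mu_3(x)$. Since $\mu_1,\mu_2,\mu_3$ are bounded and $\sum_{y\sim x}a_y^2\le2$, it follows that
\[
R_2\le\Delta\mu_4+8\Gamma(u,\mu_3)+C .
\]
The constant contributes at most $CB\sqrt t$ by \eqref{eq:g}. Next,
\[
\langle g^2,\Delta\mu_4\rangle=\langle2g\Delta g+2\Gamma(g),\mu_4\rangle\le CB .
\]
Finally, the identity $g(y)^2-g(x)^2=2g(x)(g(y)-g(x))+(g(y)-g(x))^2$ gives
\[
|\Gamma(u,g^2)|\le2|g|\sqrt{\Gamma(g)}+\sqrt2\,\Gamma(g).
\]
So by \eqref{eq:adjoint} and \eqref{eq:g},
\[
\langle g^2,\Gamma(u,\mu_3)\rangle=-\langle\mu_3,\Gamma(u,g^2)+g^2\Delta u\rangle\le C\big(Bt^{1/4}+B+B\sqrt t\big)\le CB\sqrt t .
\]

\medskip\noindent{\bf Step 3.}
We show that $\|R_1-\Delta\mu_3\|_2\le C\|\Delta u\|_2$. The last sum in $R_1$ is a weighted Laplacian applied to $\Delta u$. Its weights are symmetric and sum to at most $2$ at each vertex, so its operator norm on $\ell^2$ is at most $4$.

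For the remaining term put $\delta=1-\Gamma(u)\in[0,1]$ and $\mathcal E=\sum_x\Gamma(\delta)(x)$, so that $\|\Gamma(u,\delta)\|_2\le\sqrt{\mathcal E}$. By definition $-\Delta\delta=2\Gamma_2(u)+2\Gamma(u,\Delta u)$. Pairing with $\delta$ and using \eqref{eq:parts}, \eqref{eq:adjoint} and $\Gamma_2(u)\ge0$, we find
\[
\mathcal E=2\langle\delta,\Gamma_2(u)\rangle-2\langle\Delta u,\Gamma(u,\delta)+\delta\Delta u\rangle\le2\|\Delta u\|_2^2+2\|\Delta u\|_2\sqrt{\mathcal E}.
\]
Hence $\sqrt{\mathcal E}\le3\|\Delta u\|_2$, and $\|\Gamma(u,\mu_2)\|_2=2\|\Gamma(u,\delta)\|_2\le6\|\Delta u\|_2$.

\medskip
Now \eqref{eq:R1} and Step 2 bound $\langle g,R_1\rangle$, while Step 3 and \eqref{eq:g} bound $\langle g,R_1-\Delta\mu_3\rangle$. Together they give \eqref{eq:goal}.
\end{proof}

\subsection{Spectral gap and isoperimetry}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ attain the minimum in the definition of $h$.

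\medskip\noindent{\bf Step 1.}
We prove $\lambda\le6h^2$. For $h\ge1/3$ this follows from $\lambda\le2h$.

Suppose $2/9\le h\le1/3$. By the spectral theorem, $\langle\one_A,\one_A-P_t\one_A\rangle\ge(1-e^{-\lambda t})|A|/2$. Lemma~\ref{lem:heat} with $t=2$ then gives $1-e^{-2\lambda}\le2h$, that is,
\[
\frac{\lambda}{h^2}\le-\frac{\log(1-2h)}{2h^2}.
\]
The right side is convex in $h$, as its series expansion shows. Its values at the endpoints are $\frac{81}8\log\frac95<5.96$ and $\frac92\log3<5$.

Suppose $h\le2/9$. Apply Lemma~\ref{lem:u} with $\beta=\frac94\sqrt2\,h\le1/\sqrt2$. By \eqref{eq:D}, $\beta D\le\sqrt2\,h$. Hence $D\le4/9$, $\gamma\ge5/9$, $\beta^2D\le9h^2/2$ and $m\le\frac{19}{18}h/\sqrt2$. So \eqref{eq:gap1} gives
\[
\frac{h^2}{\lambda}\ge\frac{50}{1083}+\frac{10}{81}>\frac16 .
\]

\medskip\noindent{\bf Step 2.}
We prove $\lambda\le(\pi^2/4+Ch^{1/4})h^2$. By Step 1, we may assume that $h$ is smaller than any prescribed absolute constant. From now on the number $h$ is fixed, and we only use $|\partial A|\le h|A|$.

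We first arrange that $|A|\ge n/4$. If $v=|A|/n<1/4$, replace $G$ by the Cartesian product $G\times G$, and $A$ by $A'=(A\times V)\cup(V\times A)$. This preserves $\lambda$ and the condition $\Ric\ge0$. Also
\[
|\partial A'|=2(n-|A|)|\partial A|\le h|A|(2n-|A|)=h|A'| .
\]
The new density is $2v-v^2\in[\frac74v,\frac12)$. After finitely many such steps, $n/4\le|A|\le n/2$.

Apply Lemma~\ref{lem:u} with $\beta=h^{3/4}$. Then $|\Delta u|\le2\beta\le2$, and by \eqref{eq:D},
\[
D\le\sqrt2\,h^{1/4},\qquad \|\Delta u\|_2^2\le4\sqrt2\,\beta h|A| .
\]
Combine the first inequality of \eqref{eq:D} with Lemma~\ref{lem:flux} at $t=h^{-1/2}$. This gives
\[
\beta D\le h\big(1+Ct^{-1/2}+Ct^{1/4}\beta^{1/2}\big)\le h\big(1+Ch^{1/4}\big).
\]
Substituting into \eqref{eq:gap2} proves the theorem.
\end{proof}

The graph of Theorem~\ref{thm:twelve} has a Cheeger constant of order one. We do not know whether the error term in Theorem~\ref{thm:main} can be dropped once $h$ is below some absolute constant, or whether it can be dropped for regular graphs.

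\end{document}
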